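\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{mainth}{Main Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\def\PG{\mathrm{PG}}
\def\F{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\B{\mathcal{B}}
\def\R{\mathcal{R}}
\def\N{\mathcal{N}}
\def\kk{\Bbbk}
\def\hgt{\operatorname{ht}}
\def\adj{\operatorname{adj}}
\title{On the linearity of multiple blocking sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The linearity conjecture for multiple blocking sets predicts that a minimal $t$-fold blocking set is a union of linear sets, provided that $t$ and the size of the set are small enough. In $\PG(2,q)$, this was recently proved for $t$ less than the characteristic $p$. In this paper, we prove it for planes of every characteristic. There is an absolute constant $c>0$ such that a minimal $t$-fold blocking set with at most $tq+cq/\sqrt t$ points is a disjoint union of linear sets. If $t\leq cp^2$, the same holds up to $tq+cq$ points. This range contains sets that do not split into $t$ blocking sets. We also describe the weighted multiple blocking sets in this range.
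\end{abstract}

\section{Introduction and preliminaries}

Let $q$ be a power of the prime $p$. A {\em weighted set} $B$ in $\PG(2,q)$ gives each point $b$ an integer weight $w_b\geq0$, and $|B|$ denotes the total weight. It is a {\em $t$-fold blocking set} if every line has weight at least $t$, and it is {\em minimal} if no weight can be lowered without losing this property.

Let $q=r^h$ and let $U$ be an $\F_r$-subspace of $\F_q^3$. The points spanned by vectors of $U$ form the {\em linear set} $\B(U)$, of {\em rank} $\dim U$. It is {\em scattered} if each of its points meets $U$ in dimension $1$. A linear set of rank $h+1$ meets every line, and we call it a {\em linear blocking set}; lines are the case $h=1$. For rank $h+2$, let $B_U$ give weight $1$ to the points meeting $U$ in dimension $1$, and weight $r+1$ to the other points of $\B(U)$. This is an $(r+1)$-fold blocking set.

Sziklai \cite{Sz08} conjectured that minimal blocking sets of size less than $3(q+1)/2$ are linear. Van de Voorde \cite{VdV} reduced the higher-dimensional version to the planar one for large exponents. Sziklai also conjectured that a minimal $t$-fold blocking set is a union of linear, possibly multiple, blocking sets, provided that $t$ and the size are small enough. In the plane, the closest earlier results are the following.
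\begin{itemize}
\item For square $q$, $t<q^{1/4}/2$ and size less than $t(q+1)+c_pq^{2/3}$, the set contains $t$ disjoint Baer subplanes \cite{BSS}.
\item The case $t=1$ was settled by Sziklai \cite{Sz26}.
\item For $2\leq t<p$, small minimal weighted $t$-fold blocking sets split into $t$ blocking sets \cite{split}, which reduces this case to $t=1$.
\end{itemize}
For $t\geq p$, splitting can fail. Ball, Blokhuis and Lavrauw \cite{BBL} found a linear $(r+1)$-fold blocking set in $\PG(2,r^4)$ that has the size of $r+1$ Baer subplanes but is not their union.

Our theorems hold in every characteristic. In both, $c>0$ is a sufficiently small absolute constant, and we assume that
\begin{equation}\label{range}
|B|\leq tq+\frac{cq}{\sqrt t},\qquad\text{or}\qquad t\leq cp^2\ \text{ and }\ |B|\leq tq+cq .
\end{equation}

\begin{mainth}
A minimal $t$-fold blocking set $B$ in $\PG(2,q)$, without weights and satisfying \eqref{range}, is a disjoint union of linear sets $B_i$, where $B_i$ is a $t_i$-fold blocking set and $\sum t_i=t$. Each $B_i$ is a linear blocking set $(t_i=1)$, or a scattered $\F_r$-linear set of rank $h+2$, where $q=r^h$ $(t_i=r+1)$. The subfield may depend on $i$.
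\end{mainth}

\begin{mainth}
A minimal weighted $t$-fold blocking set $B$ in $\PG(2,q)$ satisfying \eqref{range} is a sum of $t_i$-fold blocking sets, with $\sum t_i=t$, of the following kinds:
\begin{itemize}
\item[(i)] a linear blocking set $(t_i=1)$;
\item[(ii)] a set $B_U$ $(t_i=r+1)$;
\item[(iii)] a set $B_U$ minus a linear blocking set contained in it $(t_i=r)$.
\end{itemize}
\end{mainth}

\begin{corollary}\label{cor}
A minimal weighted $t$-fold blocking set with $|B|\leq tq+cq/t$ is a sum of $t$ linear blocking sets.
\end{corollary}

\begin{remark}
By \cite{BBL}, the order $q/t$ in the corollary is best possible. Up to the constant, the range \eqref{range} ends where linear sets of rank $h+3$ enter, since these have $t=r^2+r+1$ and about $tq+q/r$ points. We do not treat those, nor higher dimensions, and we do not compute $c$. For $t<p$, the results of \cite{Sz26,split} allow larger sets than ours. We do not use them.
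\end{remark}

We attach to $B$ a threefold in $\PP^2\times\PP^2$ containing many lines. We show that it satisfies an equation that is linear in each of a sequence of Frobenius powers of the coordinates, and we recognise this equation as a Moore determinant.

We work over $\kk=\overline{\F}_q$. Powers and roots of vectors and matrices are taken entrywise, and $u\parallel v$ means that $u$ and $v$ are dependent. Higher derivatives are Hasse derivatives. Constants in $O(\cdot)$ are absolute. We write $a\ll b$, or $a=o(b)$, if $a/b$ tends to $0$ with $c$, uniformly in all other parameters.

\section{Previous results}

We use the following facts on curves; see \cite{SV} and \cite[Chapter 7]{HKT}.

\begin{theorem}\label{curves}
\begin{itemize}
\item[(i)] An irreducible plane curve other than a line meets its tangent at a general point with multiplicity $2$ or a power of $p$.
\item[(ii)] For a curve of degree $\delta$ and genus $g$ spanning $\PP^3$, whose general tangent has contact $2$, the osculating plane is a map of degree at most $3(2g-2)+3\delta$.
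\item[(iii)] {\rm (Castelnuovo)} If a line bundle of degree $D$ maps a smooth curve of genus $g\geq1$ birationally, then its sections form a space of dimension at most $D^2/(2g)+2$.
\end{itemize}
\end{theorem}

We add three lemmas in the same spirit. Let $T$ be an irreducible hypersurface $G(y,z)=0$ in $\PP^2\times\PP^2$, over an algebraically closed field $\Omega$, with non-zero gradients $G_y,G_z$. Put $\tau=G_y\times a$ and $\tau'=G_z\times a'$, with $a,a'$ general.

The {\em $y$-order} of $T$ is the contact of a general curve $G(\cdot,z)=0$ with its general tangent. It is infinite if this curve consists of lines. It is at least $n$ if and only if the {\em contact forms}, the $j$-th derivatives of $G$ in the direction $\tau$, vanish on $T$ for $2\leq j<n$. The {\em $z$-order} is defined likewise.

We call $T$ {\em non-degenerate} if the {\em mixed form}, the second derivative of $G$ in the directions $\tau$ and $\tau'$, is non-zero on $T$. Equivalently, the map $G_y$ has non-zero derivative along the curves $y=$ constant, and this condition is symmetric in $y$ and $z$. For a bilinear form, it says that the matrix is invertible.

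\begin{lemma}\label{osc}
Let $T$ be non-degenerate, with both orders at least $n\geq10$. There is an invertible matrix $N$ over $\Omega(T)$ whose bilinear form $z\cdot Ny$ vanishes on $T$ to order $n-1$ at the generic point. In particular, $G_z\parallel Ny$ and $G_y\parallel N^Tz$. Moreover:
\begin{itemize}
\item[(i)] $N$ is determined up to a scalar by the linear conditions for vanishing to order $4$.
\item[(ii)] The entries can be taken to be $R$-th powers, for every power $R$ of $p$ with $R/p\leq n-5$. If both orders are infinite, $G$ is bilinear.
\item[(iii)] If $G=y\cdot f(z)$, then $N$ does not depend on $y$.
\end{itemize}
The statement is local, so $f$ may be a separable algebraic function.
\end{lemma}
\begin{proof}
In affine coordinates centred at the generic point, $T$ is given by $y_2=f_2(z)+y_1f_1(z)$ modulo $y_1^n$. By non-degeneracy, we may assume that $(f_1,f_2)=z+H(z)+\cdots$, with $H$ homogeneous of degree $j\geq2$.

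Suppose that $j\leq n-2$, and put $u=(1,-y_1)$. The lowest terms of the contact forms in $z$ give $u\wedge D_u^{(i)}H=0$ for $2\leq i\leq j$. For $i=j$, this says that $H(z)=\psi(z)z$ for a form $\psi$. If $j\geq3$, then $i=j-1$ gives $\psi=0$. If $j=2$, a projective change of $z$ removes $H$. Hence $(f_1,f_2)$ agrees with a projectivity to order $n-1$, and we may take the form $y_2-z_2-y_1z_1$. This also proves (iii).

On $y_2=z_2+y_1z_1$, every bilinear form becomes a polynomial of degree at most $3$, which gives (i). Let $m_a$ be the nine bilinear monomials, so that $\sum N_aD^\alpha m_a=0$ for $|\alpha|<n-1$. Differentiating gives, by induction, $\sum D^\beta N_a\,D^\alpha m_a=0$ for $|\alpha|+|\beta|<n-1$. If one entry of $N$ is $1$, then (i) yields $D^\beta N=0$ for $0<|\beta|\leq n-5$. This proves (ii).
\end{proof}

\begin{lemma}\label{frob}
Let $C$ be an irreducible plane curve, not a line, on which $\Phi(y,y^r)=0$, where $\Phi\neq0$ is bilinear and $r$ is a power of $p$. Then $C$ is a simple component of this curve, and $r\leq\deg C\leq r+1$. Every form $\Psi(Y_0,Y_1)$ of degrees $\ll r$ with $\Psi(y,y^r)=0$ on $C$ is divisible by $\Phi$.
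\end{lemma}
\begin{proof}
Write $\Phi=Y_0\cdot MY_1$. As $C$ is not a line, $\Phi$ is irreducible and the gradient $My^r$ is non-zero on $C$. The line $My^r$ and the curve $\Psi(\cdot,y^r)=0$ both have contact at least $r$ with $C$ at $y$. So $\deg C\geq r$, and this curve contains the line. Thus $\Psi(a\times MY_1,Y_1)$ vanishes on the Frobenius image of $C$, for every $a$. Its degree is less than $r$, so it is zero.
\end{proof}

Let $K$ be a separable extension of degree $d$ of the function field $\kk(z)$ of $\PP^2$. For a non-zero vector $v$ over $K$, let $d\eta(v)$ be the degree of the map $v$ on the preimage of a general line. Equivalently, it is the degree in $z$ of the primitive norm of $\sum v_aX_a$. For a polynomial, we use its vector of coefficients. Then $\eta$ is a Weil height. It is additive on products of polynomials, $\eta(z)=1$, and $\eta(v)\geq1/d$ unless $v$ is projectively constant.

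\begin{lemma}\label{height}
\begin{itemize}
\item[(i)] Suppose that the ratios of the entries of $u$ generate $K$ over $\kk(z)$, and that one entry of $v$ is $1$. The vector of all derivatives of $v$ of order at most $j$ has height $O(j\eta(v)+jd\eta(u))$.
\item[(ii)] Let $Q,r$ be powers of $p$. If $\Psi\neq0$ is a form over $K$ in several vector variables, of degree $\ll r$ in each, and $\eta(\Psi)\ll Q$, then $\Psi(z^Q,z^{Qr},z^{Qr^2},\ldots)\neq0$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $\theta$ be a general linear combination of the ratios, and let $\Delta$ be the derivative of its minimal polynomial at $\theta$. Over a given prime divisor of $\PP^2$, a constant M\"obius transformation makes $\theta$ integral. Every integral element is then a polynomial in $\theta$ divided by $\Delta$. By Hensel's lemma, $\theta(z+\Delta^2\delta)\equiv\theta \pmod\Delta$ as a series in $\delta$. So a $j$-th derivative of a regular function has a pole of order at most $2j\operatorname{ord}\Delta$. A pole of order $e$ of the function adds at most $(j+1)e$. Since the discriminant of $\theta$ has degree $O(d^2\eta(u))$, summing over the prime divisors gives (i).

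(ii) Write $z=(1,z_1,z_2)$, and measure heights over $\kk(z_2)$. Suppose that $\Psi$ vanishes. The highest of the powers $z_1^{Qr^i}$ is then a root of a polynomial whose coefficient vector has smaller height, so all these coefficients vanish. Repeat this for the lower powers, and then for $z_2$. We get $\Psi=0$.
\end{proof}

\section{On the threefold of a small multiple blocking set}

Let $B$ be a weighted $t$-fold blocking set satisfying \eqref{range}, and write $|B|=t(q+1)+k$. Some point has weight $0$, so $k\geq0$. Put $\mu=q/k$. We only use the following consequence of \eqref{range}:
\begin{equation}\tag{H}
t+k\ll q\qquad\text{and}\qquad t\ll\max(p,\mu)^2 .
\end{equation}
The {\em excess} $e_\ell$ of a line is its weight minus $t$. If $B'$ is a second multiple blocking set, possibly equal to $B$, double counting gives
\begin{equation}\label{count}
\sum_{\ell\ni b}e_\ell=k+qw_b,\quad \sum_\ell e_\ell=k(q+1)+tq,\quad
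\sum_\ell e_\ell e'_\ell=kk'-tt'q+q\sum_bw_bw'_b .
\end{equation}
The {\em R\'edei polynomial} of $B$ is $\R_B(x)=\prod(b\cdot x)^{w_b}$. The next two lemmas are a projective form of the method of \cite{Szo,BSS,BLSS}.

\begin{lemma}\label{form}
There is a form $G_0(x,y)$ of bidegree $(k,t)$, unique modulo $x\cdot y$, with $\R_B(x)=G_0(x,x\times x^q)$. If $B$ is minimal, it is a sum of minimal $t_i$-fold blocking sets, with $\sum t_i=t$, which satisfy {\rm (H)} and whose forms are irreducible modulo $x\cdot y$. A summand with $k_i=0$ is a line.
\end{lemma}
\begin{proof}
The complete intersection $X_0$: $x\cdot y=x^q\cdot y=0$ is the blow-up of the $x$-plane in its rational points. As $\R_B$ has multiplicity at least $t$ at these points, it is a section of $\mathcal O(k,t)$ on $X_0$. By the Koszul complex, it extends to $\PP^2\times\PP^2$ if multiplication by $x\cdot y$ is injective on $H^2(\mathcal O(k-q-1,t-2))$.

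This space has the basis $x^{-\alpha}y^\beta$, with all $\alpha_i\geq1$, $|\alpha|=q+1-k$ and $|\beta|=t-2$. The multiplication preserves $\alpha+\beta$, so fix this vector. One of its entries, say the $i$-th, is at least $t$, and then $\alpha_i\geq2$ in every term. The product of $x_iy_i$ with a term having largest $\beta_i$ cannot cancel. This proves existence, and uniqueness follows from $k<q$.

The ring $\kk[x,y]/(x\cdot y)$ is factorial. A factor of $G_0$ of bidegree $(k_i,t_i)$ gives a factor of $\R_B$, which is the R\'edei polynomial of a $t_i$-fold blocking set of size $t_i(q+1)+k_i$. If $B$ is minimal, then $t_i\geq1$ and the summands are minimal. Finally, the divisor of $G_0$ on $X_0$ consists of curves $y=b$ and of curves lying over rational lines of the $y$-plane. So an irreducible factor not involving $x$ is a rational line.
\end{proof}

Until the last section, we assume that $G_0$ is irreducible and that $k>0$. Let $S$ be the surface $G_0=x\cdot y=0$, and let $\rho$ be its inseparable degree over the $y$-plane. Put
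$$m=k/\rho,\qquad \sigma=q/\rho .$$
On each fibre, $G_0$ is a form in $z=x^\rho$. So it descends to the threefold $z\cdot y^\rho=0$, and extends from there to $\PP^2\times\PP^2$. Thus $G_0=G(y,x^\rho)$, with $G$ irreducible of bidegree $(t,m)$. Let $T$ be the threefold $G=0$.

The image of $X_0$ is the smooth surface $X$: $z\cdot y^\rho=y\cdot z^\sigma=0$. It contains the lines
$$L_b=\{(b,z): z\cdot b^\rho=0\},\qquad E_\ell=\{(y,\ell^\rho): y\cdot\ell=0\},$$
for all rational points $b$ and lines $\ell$. Along $E_\ell$, the map $X_0\to X$ has the local form $(u,v)\mapsto(u,v^\rho)$. Hence the divisor of $G$ on $X$ is
\begin{equation}\label{div}
\sum w_bL_b+\sum(e_\ell/\rho)E_\ell .
\end{equation}
In particular, $\rho$ divides every excess.

\begin{lemma}\label{numbers}
We have $G_y,G_z\neq0$, $m/\sigma=1/\mu$, $t/\rho=(1+o(1))/\mu$ and $\sum w_b(w_b-1)\ll tq$. There are $(1+o(1))tq$ points of weight $1$, and $(1+o(1))mq$ lines of excess $\rho$.
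\end{lemma}
\begin{proof}
If $G_y$ vanishes on $S$, it is zero modulo $x\cdot y$, because of its degree. Then $p\mid t$ and $\R_B$ is a $p$-th power. Lemma \ref{form}, applied to $B/p$, makes $G_0$ a $p$-th power, a contradiction. By the choice of $\rho$, the vector $G_z\times y^\rho$ does not vanish on $S$ either.

The multiplicity of $G_0$ along the fibre $y=b$ is $w_b$. Indeed, its leading form has degree $k<q$ in $x$, so it stays non-zero on the normal direction of $X_0$, which is given by $x^q$.

Put $x=a\times y$, with $a$ general. Then $G$ defines a plane curve of degree $k+t$, with multiplicity at least $k$ at $a$ and at least $w_b$ at $b$. We intersect it with a general entry of $G_y$, which has multiplicity at least $k$ at $a$ and $w_b-1$ at $b$. We also intersect it with a general entry of $G_z\times y^\rho$, which has multiplicity at least $k-\rho$ at $a$ and vanishes on $B$. Both have degree at most $k+t$, so B\'ezout's theorem gives
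$$\sum w_b(w_b-1)\leq2kt+t^2,\qquad |B|\leq k\rho+2kt+t^2 .$$
By \eqref{count}, $\sum e_\ell^2=(1+o(1))tq^2$ and $\rho\sum e_\ell\geq(1-o(1))tq^2$. Since $\rho e_\ell\leq e_\ell^2$, we get $k\rho=(1+o(1))tq$ and $\sum e_\ell(e_\ell-\rho)\ll tq^2$. The statements follow.
\end{proof}

From now on, $b$ runs over the points of weight $1$ and $\ell$ over the lines of excess $\rho$. {\em Almost all} means all but a proportion $o(1)$. By \eqref{div}, $T$ is generically smooth along $L_b$ and $E_\ell$. Note that $G_z\parallel b^\rho$ on $L_b$, and $G_y\parallel\ell$ on $E_\ell$.

Let $H_y,H_z$ be the two hyperplane classes. For a rational map $\varphi$ from $T$ to a projective space, with hyperplane class $A$ on its graph, put
$$\hgt(\varphi)=\frac{A\cdot(\rho H_y+H_z)(H_y+\sigma H_z)}{kq}.$$
Then $\hgt(y)=(1+o(1))/\rho$ and $\hgt(z)=(1+o(1))/\sigma$. A form of degrees $n_i$ in maps $\varphi_i$ is said to have height $\sum n_i\hgt(\varphi_i)$.

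\begin{lemma}\label{vanish}
There is an absolute constant $\varepsilon>0$ with the following properties.
\begin{itemize}
\item[(i)] A form of height at most $\varepsilon$ that vanishes on a quarter of the lines $L_b$ vanishes on $T$. A map of height $o(1)$ is defined on almost all $L_b$.
\item[(ii)] The degrees of $\varphi$ on the lines $L_b$ have average $O(\sigma\hgt(\varphi))$.
\end{itemize}
The same holds for the lines $E_\ell$, with $\rho$ in place of $\sigma$.
\end{lemma}
\begin{proof}
The surface $S'=T\cap\{z\cdot y^\rho=0\}$ is irreducible. Indeed, the Picard group of $z\cdot y^\rho=0$ is generated by $H_y$ and $H_z$, and since $t<\rho$, a factorisation of $G$ modulo $z\cdot y^\rho$ is a factorisation of $G$. As $m<\sigma$, the same holds for $T\cap\{y\cdot z^\sigma=0\}$. So it suffices to treat the $L_b$.

Let $\Sigma$ be the divisor on $T$ of a non-zero form of height $\delta\leq\varepsilon$. It does not contain $S'$, which has height $1+o(1)$. Cutting with a general line of the $z$-plane shows that $\Sigma$ contains at most $\Sigma\cdot H_z(\rho H_y+H_z)\leq\delta kq/\sigma=O(\delta tq)$ lines $L_b$. A general linear form in $\varphi$ vanishes on the lines where $\varphi$ is undefined, so (i) follows. The lines $L_b$ lie in the proper intersection of $S'$ with $y\cdot z^\sigma=0$. So their degrees add up to at most $kq\hgt(\varphi)$, which gives (ii).
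\end{proof}

\begin{lemma}\label{nondeg}
The threefold $T$ is non-degenerate, and both its orders are at least $\varepsilon\mu/4$.
\end{lemma}
\begin{proof}
The $j$-th contact form in $y$ has bidegree at most $(j+1)(t,m)$ and vanishes on the lines $E_\ell$. Those in $z$ vanish on the lines $L_b$. So Lemma \ref{vanish} bounds the orders.

The lines of excess $\rho$ have total weight $(1+o(1))tq\sigma$. A point of weight $w$ is on at most $w\sigma+m$ of them. By Lemma \ref{numbers}, almost all $b$ are therefore on more than $\sigma/2$ of them. By \eqref{div}, each of these lines gives a simple zero on $L_b$ of $G_y\times z^\sigma$, the normal derivative of $G$ in $X$. If $T$ were degenerate, the map $G_y$ would have derivative zero on almost all $L_b$. Then $G_y\times z^\sigma$ would be a $p$-th power times a form of degree at most $m<\sigma/2$, a contradiction.
\end{proof}

These properties of $T$ are symmetric under the exchange of $(y,t,\rho,L_b)$ with $(z,m,\sigma,E_\ell)$.

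\section{On multilinear forms}

Let $F$ be a form over an algebraically closed field, linear in each of the {\em point variables} $Y_i$, $i\in I$, and the {\em line variables} $Z_j$, $j\in J$. All variables have three coordinates, and $I,J\neq\emptyset$. Giving general values to all but two variables leaves a $3\times3$ matrix, their {\em slice}. We call $i\in I$ and $j\in J$ {\em adjacent} if their slice is invertible. We call $F$ {\em admissible} if the adjacency graph is connected and any two variables of the same kind have a singular slice. An admissible form is irreducible.

Let $W$ be a space of tuples $w=(w_l)_{l\in I\cup J}$ of vectors, of dimension $2|I|+|J|$. Let $F_W$ be the determinant of the system
$$w\in W,\qquad w_i\parallel Y_i\ \ (i\in I),\qquad Z_j\cdot w_j=0\ \ (j\in J).$$
These are the Grassmann tensors of \cite{HS}. Forms are considered up to scalars. Replacing $W$ by $W^\perp$ and exchanging $I$ and $J$ gives the same form. If $w\in W$ and $w^*\in W^\perp$ are the solutions at a smooth point of $F_W=0$, then $\partial F_W/\partial Z_j\parallel w_j$ and $\partial F_W/\partial Y_i\parallel w_i^*$. The slice of two line variables factors through a $2$-dimensional space, so it is singular. Dually, so is the slice of two point variables.

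The following fact is known (compare \cite{BS}).

\begin{lemma}\label{local}
Let $\mathcal S$ be a space of $3\times3$ matrices of dimension at least $3$, containing an invertible matrix $P$. If $\dim\mathcal Sy\leq2$ for all $y$, then there is a vector $v$ such that every member has the form $aP+v\otimes\psi$.
\end{lemma}
\begin{proof}
Assume that $P$ is the identity. For independent $P,P',P''$, the matrix $(y,P'y,P''y)$ has rank $2$. Its left and right kernels are non-constant in $y$. Since the adjugate is quadratic, both are linear in $y$. The left kernel is orthogonal to $y$, so it is $v\times y$ for a constant $v$. Thus $\mathcal Sy\subseteq\langle v,y\rangle$ for general $y$, and every member is scalar modulo $v$.
\end{proof}

\begin{lemma}\label{good}
Let $F=Z_j\cdot NY_i$ be admissible, with $i,j$ adjacent. The greatest common divisor $\lambda$ of the entries of $\adj N$ is linear in each remaining variable. As a function of a line variable $x$, we have $N=\lambda(x)P+v\otimes\psi(x)$.
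\end{lemma}
\begin{proof}
Call a remaining variable $x$ {\em good} if $N=a(x)P+v\otimes\psi(x)$, or if $N^T$ has this shape when $x$ is a point variable. Then $a(x)$ divides $\adj N$. As $N^{-1}$ depends projectively on $x$, we get $\lambda=a$ as a function of $x$. So we must show that all variables are good.

Let $x$ be bad. By Lemma \ref{local}, the values $N(x)$ form a $2$-dimensional space, and this space has no member of rank one. In particular, $x$ is not adjacent to $Y_i$ or $Z_j$. By connectedness, it suffices to show that a neighbour $x'$ of $x$ is also bad.

Suppose that $x'$ is good. Then $\adj N(x,x')$ has an irreducible factor linear in $x'$. This factor does not involve $x$, since otherwise $N(\cdot,x')$ would have a value of rank one for general $x'$. So $N$ has rank at most one whenever $x'$ is on a certain line.

The entries of $N$ span a space of bilinear forms in $x,x'$ containing an invertible form $S_0$. Since $N(\cdot,x')$ has a kernel, Lemma \ref{local} gives
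$$N=S_0(x,x')A_0+S_1(x,x')A_1\qquad\text{or}\qquad N=S_0(x,x')A_0+a(x)A_1(x').$$
Take $x'$ on that line. In the first case, we find a member of rank one in $\langle A_0,A_1\rangle$. In the second, $S_0$ does not vanish on a product of two lines, so $A_0$ has rank one. In both cases, this matrix is a value of $N(\cdot,x')$ for general $x'$, a contradiction.
\end{proof}

\begin{theorem}\label{grass}
An admissible form $F$ equals $F_W$, for a space $W$ that is unique up to scaling the components $w_l$. If $i,j$ are adjacent and we exchange their kinds, the same $W$ gives the form $F^\flat=Z_i\cdot(\adj N)Y_j/\lambda$, which is admissible.
\end{theorem}
\begin{proof}
First suppose that $F=F_W$. The equations for $l\neq i,j$ leave a $3$-dimensional space. Let $M_i,M_j$ be its projections to the components $i,j$. Then $N=M_j\adj M_i$, so both are invertible, and $\lambda=\det M_i$. This gives the formula for $F^\flat$. It also shows that the solution at a general point of $F=0$ has no zero component, and satisfies
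\begin{equation}\label{transfer}
w_j=Nw_i/\lambda .
\end{equation}
The pairs consisting of a solution without zero components and a point of $F=0$ form an irreducible variety. So the solutions at general points are dense in $W$. Applying \eqref{transfer} along a spanning tree of the adjacency graph proves uniqueness.

Let each $Y_l$ move on the line $w_l^*$. Then $F$ stays zero, and every point $w_l$ moves on the line $w_l^*$. The points $w_l$ with $l\in I$ are coordinates for this motion. The adjacency graph is the support of the Jacobian matrix of the other points. For $F^\flat$ we have the same motion, with $w_j$ replacing $w_i$ as a coordinate. Such an exchange does not affect whether the Jacobian matrix splits into blocks. So $F^\flat$ is admissible.

We prove existence by induction. For two variables, take the graph of $N$. Otherwise, choose a spanning tree and a leaf $x$, which by duality we may take to be a line variable. For general $x$, we have $F(x)=F_{W(x)}$. Scale $W(x)$ so that \eqref{transfer} holds on the remaining edges, with the polynomials $\lambda$ of $F$.

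At a general point of $F=0$, let $x$ rotate about the point $\partial F/\partial x$. By Lemma \ref{good}, $NY_i/\lambda$ can change only by a multiple of $v$. It stays orthogonal to $Z_j$, so it does not change. Hence the solution does not change.

The point $\partial F/\partial x$ is not constant on $F(x)=0$, since $x$ has a neighbour. So, for general $x,x'$, the solutions with $\partial F/\partial x\parallel x\times x'$ have codimension at most one in $W(x)$. They lie in $W(x'')$ for general $x''\in\langle x,x'\rangle$. As $F$ is irreducible, $W(x)\neq W(x')$. Thus the spaces $W(x)$ meet pairwise in hyperplanes, and these hyperplanes sweep out $W(x)$. It follows that the $W(x)$ are hyperplanes of a single space $W'$.

The map $x\mapsto F(x)$ is linear and injective, so these hyperplanes form a surface in the dual of $W'$. This surface contains the line joining two general points, so it is a plane. The determinant $F_{W(x)}$ is linear in the equation of the hyperplane. Hence this equation is $x\cdot Mw=0$ for a linear map $M$ on $W'$. We take for $W$ the graph of $M$.
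\end{proof}

\section{On the plane curves in the threefold}

Let $C$ be an absolutely irreducible component of the curve $G(\cdot,z)=0$ over $\kk(z)$, and let $K$ be its field of definition. Then $K$ is separable over $\kk(z)$, of degree $d$ say, and we have $\kk(T)=K(C)$ and $\deg C=t/d$.

\begin{theorem}\label{start}
Suppose that both orders of $T$ are finite. Then $C$ lies on a curve $\Phi_0(y,y^r)=0$, where $r<\rho$ is a power of $p$, and $\Phi_0$ is bilinear over $K$, with
$$d=O(r/\mu),\qquad d\eta(\Phi_0)=O(m).$$
Moreover, $\Phi_0=\Phi_0^+(Y_0,Y_1,z)$ for an admissible form $\Phi_0^+(Y_0,Y_1,Z_0)$ whose coefficients are $r_0$-th powers in a separable extension of $K$, for a power $r_0\gg1$ of $p$.
\end{theorem}
\begin{proof}
Let $r_0$ be the smaller order. It is a power of $p$, and $\varepsilon\mu/4\leq r_0\leq\min(t,m)$. The matrix of Lemma \ref{osc} is $N=N_1^{r_0}$, and part (i) of that lemma gives $\hgt(N)=O(1/\mu)$.

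\medskip\noindent{\em Step 1: a curve of large genus.}
Let $\Gamma$ be the intersection of $T$ with a product of two general lines. It is reduced and irreducible, of genus $g\leq tm$, and lies on a quadric in $\PP^3$. Its general tangent is not on the quadric, so it has contact $2$. Its osculating plane is the $2\times2$ block of $N$ belonging to the two lines.

On the variety of triples consisting of a point of the graph of $N$ and two lines through $y$ and $z$, this block vanishes in codimension at least two. This is because $N$ is generically invertible and nowhere zero. So the block has the same degree on $\Gamma$ as $N$. By Theorem \ref{curves} (ii), this degree is $O(g+t+m)$.

Let $\varphi$ be the map $G_y$ or $G_z$ belonging to the order $r_0$, and let $A$ be its class. The contact form of order $r_0$ has degree $r_0$ in $\varphi$ and bidegree at most $(t,m)$ in $(y,z)$. It vanishes on the lines of one family, but not on $T$. So $\hgt(\varphi)\geq\varepsilon/(2r_0)$. Now
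$$kq\hgt(\varphi)=\rho AH_y^2+(q+1)AH_yH_z+\sigma AH_z^2 .$$
Here $AH_y^2\leq m^2$ and $AH_z^2\leq t^2$, and both outer terms are $\ll kq/r_0$, since $tm\ll q$. So the degree of $\varphi$ on $\Gamma$ is at least $\varepsilon k/(3r_0)$. We have $k/r_0\gg t+m$, and $\varphi$ is $N^Tz$ or $Ny$. Hence $k/r_0=O(g)$, and $N_1$ has degree $O(g/r_0)$ on $\Gamma$.

\medskip\noindent{\em Step 2: an auxiliary polynomial.}
Let $\N\subset\PP^2\times\PP^2\times T$ be the irreducible variety given over the generic point of $T$ by $Z_0\cdot N_1Y_0=0$. For a large absolute constant $\Lambda$, put
$$\alpha=\lceil\Lambda t/r_0\rceil,\qquad\beta=\lceil\Lambda m/r_0\rceil,\qquad\gamma=\lceil\Lambda tm/g\rceil .$$
We look for a form $P(Y_0,Z_0,y,z)$ of degrees $(\gamma,\gamma,\alpha,\beta)$ vanishing on $\N$. Substitute $Z_0=u\times N_1Y_0$, with $u$ in a fixed $2$-dimensional space. The result has $O(\gamma^3)$ coefficients. Each is a section of the class $A'=\alpha H_y+\beta H_z+\gamma[N_1]$ on the normalised graph of $N_1$. This class has degree $D=O(\Lambda tm/r_0)$ on $\Gamma$.

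Filter the sections by their order along the surface over the first line, and then along $\Gamma$. These orders are at most $D/m$ and $D/t$. By Theorem \ref{curves} (iii),
$$h^0(A')\leq\Big(\frac Dm+1\Big)\Big(\frac Dt+1\Big)\Big(\frac{D^2}{2g}+2\Big)=O\Big(\frac{\Lambda^4t^3m^3}{gr_0^4}\Big).$$
There are at least $\gamma^3\Lambda^5t^3m^3/(16gr_0^4)$ unknowns. So $P\neq0$ exists, and we replace it by an irreducible factor vanishing on $\N$.

We have $\gamma=O(tr_0/\rho)=O(r_0/\mu)$. Both $r_0$ and $\rho/r_0$ are at least $\max(p,\varepsilon\mu/4)$. Hence (H) gives
\begin{equation}\label{small}
\alpha,\gamma\ll\max(p,\mu).
\end{equation}

\medskip\noindent{\em Step 3: divisibility.}
For almost all $b$ and $\ell$, the variety $\N$ contains
\begin{align*}
\N_b&=\{Y_0=b^{1/r_0},\ Z_0\cdot b^{\rho/r_0}=0\}\times L_b,\\
\N_\ell&=\{Y_0\cdot\ell^{1/r_0}=0,\ Z_0=\ell^{\rho/r_0}\}\times E_\ell .
\end{align*}
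Let $H$ have degrees at most $j(\gamma,\gamma,\alpha,\beta)$, with $j\leq\varepsilon'\mu$ for a small absolute $\varepsilon'$. We claim that $P$ divides $H$ if $H$ vanishes on half of the $\N_b$, or on half of the $\N_\ell$.

Indeed, $H(y^{1/r_0},z^{1/r_0},y,z)^{r_0}$ has height $O(j/\mu)$, so it vanishes on $T$. Three of the affine coordinates form a $p$-basis of $\kk(T)$. So the monomials in their $r_0$-th roots, with exponents below $r_0$, are independent over $\kk(T)$. Eliminate the fourth coordinate by the equation of $\N$. As $2j\gamma<r_0$, we find that $H$ vanishes on $\N$.

Since $\alpha<t$, the form $P$ is non-zero modulo $G$, so it involves all coordinates of $Y_0$. The resultant of $P$ and $H$ with respect to one of them is divisible by $G$. Its degree in $y$ is at most $2j\gamma\alpha<t$. So it is zero, which proves the claim.

Over $T$, the factor $Z_0\cdot N_1Y_0$ of $P$ is simple. Otherwise, the derivatives of $P$ in $Y_0$ and $Z_0$ vanish on $\N$, and so are zero. Then $(P_y,P_z)$ is a non-zero multiple of $(G_y,G_z)$ on $\N$. This expresses $\varphi$ by sections of $A'$, although $D\ll k/r_0$, contradicting Step 1.

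\medskip\noindent{\em Step 4: the factors of $P$.}
The form $P$ involves $y$, since otherwise $N_1$ would be constant on $C$, and $C$ would be a line. Write $P$ as a form in $Y_1=y^{p^i}$, with $i$ maximal. By \eqref{small}, $p^i\ll\mu$.

The contact forms of $P$ in $Y_0$ and in $Y_1$ vanish on the $\N_\ell$, and those in $Z_0$ vanish on the $\N_b$. By Step 3 and Theorem \ref{curves} (i), the three orders are at least $\max(p,\varepsilon'\mu/2)$. By \eqref{small}, they are infinite. The mixed form of $(Y_0,Y_1)$ also vanishes on the $\N_\ell$, so it is divisible by $P$.

The mixed form of $(Y_0,Z_0)$ is non-zero on $\N$. By Lemma \ref{osc}, $P$ is a product of conjugate forms $Z_0\cdot MY_0$, where $M$ is invertible and is defined over a separable extension of $\kk(Y_1,z)$. For general $z$, we view $M$ as a map on a surface $V$ covering the $Y_1$-plane. The curve $C$ lifts to $V$, and $M=N_1$ on the lift.

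Suppose that the mixed form of $(Y_1,Z_0)$ vanishes on $P=0$. At a point of $V$, the line $\nu=P_{Y_1}$ is bilinear in $(Y_0,Z_0)$. It has derivative zero along both rulings of $Z_0\cdot MY_0=0$, so it depends only on the point of $V$. All curves $Z_0\cdot MY_0=0$ through this point contain the lift of the line $\nu$. Therefore $(M,\nu)$ maps $V$ onto a curve. The lift of $C$ dominates this curve, as $N_1$ is not constant on $C$.

On $T$, the map $\nu$ is given by sections of $A'$, so it has height $O(1/\mu)$. By Step 3, $P_{Y_1}$ is non-zero on at least half of the $\N_\ell$, and there $\nu=\ell^{p^i}$. Lemma \ref{vanish} gives $\nu\parallel G_y^{p^i}$ on $T$. Hence $\nu\parallel(M^Tz^{1/r_0})^{r_0p^i}$ on all of $V$. Differentiating $\nu\cdot Y_1=0$ now gives $\nu\cdot dY_1=0$, which contradicts the separability of $V$.

So Lemma \ref{osc} also applies to $(Y_1,Z_0)$. Thus $MY_0$ is projectively linear in $Y_1$ for general $Y_0$, and $M$ is projectively rational in $Y_1$. Write $M$ with coprime polynomial entries. The entries of $MY_0$ are then coprime, so $M$ is linear in $Y_1$. The trilinear form $Z_0\cdot MY_0$ is admissible.

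Let $\Phi_0^+$ be obtained by raising its coefficients to the power $r_0$, and put $r=r_0p^i$. For a suitable conjugate, $\Phi_0(y,y^r)$ vanishes on $C$. By Lemma \ref{frob}, $r\leq t<\rho$, and $C$ and $\Phi_0$ determine each other. The $d$ conjugates of $\Phi_0$ divide the non-zero form $P(Y_0^{1/r_0},z^{1/r_0},Y_1^{1/r_0},z)^{r_0}$. Hence $d\leq\gamma$ and $d\eta(\Phi_0)\leq\gamma+r_0\beta=O(m)$.
\end{proof}

\section{On the multilinear equation of the threefold}

\begin{theorem}\label{multi}
There is a power $r\geq\mu/2$ of $p$ with $q=r^h$ and $\rho=r^s$, or a power $r\gg1$ of $p$ with $q=r^h$ and $\rho=r^s$, $s=2$, for which the following holds. There is an admissible form $F(Y_0,\ldots,Y_{s-1};Z_s,\ldots,Z_{h-1})$ over $\kk$ such that $G$ divides
$$\widehat F=F(y,y^r,\ldots,y^{\rho/r};z,z^r,\ldots,z^{\sigma/r}).$$
The indices $0$ and $s$ are adjacent. If we form $F^\flat$ for this pair, take $r$-th roots of the coefficients and lower all indices by one modulo $h$, we get $F$ again.
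\end{theorem}

\begin{proof}
If one order of $T$ is infinite, we may assume by symmetry that it is the $y$-order. Then $C$ is a line $\Phi_0=0$, with $d=t$ and $d\eta(\Phi_0)=m$. We put $s=1$ and $r=\rho\geq\mu/2$. Otherwise, we put $s=2$ and take $\Phi_0$ and $r$ from Theorem \ref{start}. In both cases, $d=O(r/\mu)$ and $\Phi_0$ generates $K$.

We construct multilinear forms $\Phi_j(Y_0,\ldots,Y_{s-1};Z_1,\ldots,Z_j)$ over $K$, admissible for $j\geq1$, with the following properties, where $Q=\sigma/r^j\geq1$:
\begin{itemize}
\item[(a)] for $j\geq1$, substituting $Z_j=z^Q$ in $\Phi_j$ gives $\Phi_{j-1}$;
\item[(b)] $d\eta(\Phi_j)=O(Q/\mu)$, with a constant independent of $j$.
\end{itemize}
Let $\Phi=\Phi_j$ be given, and put $\eta=\eta(\Phi)$ and $n=\lfloor\mu^{1/4}\rfloor$. The {\em diagonal} is the substitution $Y_i=y^{r^i}$, $Z_i=z^{\sigma/r^i}$. We need three observations.

\medskip
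(A) {\em If a form $\Psi$ over $K$, of degrees $O(n)$ and with $\eta(\Psi)\ll Q$, vanishes on $T$ on the diagonal, then $\Phi$ divides $\Psi$.}

Substitute for the $Z_i$ only. Then $\Psi$ becomes divisible by $\Phi_0$, by Lemma \ref{frob} if $s=2$. So $\Psi(a\times\Phi_{Y_0},\ldots)$ vanishes under this substitution, and Lemma \ref{height} (ii) shows that it is zero.

\medskip
(B) {\em A vector $v$ over $K$ has $\hgt(v)=O(\eta(v)/\sigma)$. If $\eta(v)\ll Q'\leq\sigma$, then $v$ has degree $\ll Q'$ on almost all $L_b$.}

Its class satisfies $AH_z^2=0$, $AH_yH_z=t\eta(v)$ and $AH_y^2\leq md\eta(v)$. This gives the first claim, and Lemma \ref{vanish} (ii) gives the second.

We use (B) as follows. Parametrise $L_b$ linearly by $\xi$. In an identity of bounded degree whose coefficients have degree $\ll Q'$, the powers $\xi^{Q'},\xi^{Q'r},\ldots$ behave as independent variables. So $z^{Q'},z^{Q'r},\ldots$ may be replaced by arbitrary lines through the points $b^{\rho Q'},b^{\rho Q'r},\ldots$.

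\medskip
(C) {\em A non-constant $v\in K$ has $\eta(1,v)$ at least an absolute positive constant.}

We may assume that $v$ is not a $p$-th power. Let $\tau=(\tau_1,\tau_2)$ be the direction of the curve $G(y,\cdot)=0$. It is tangent to almost all $L_b$, and $\tau_1/\tau_2$ has non-zero derivative along $C$, by Lemma \ref{nondeg}. If the height of $v$ is small enough, then $v$ is constant on half of the $L_b$. By Lemmas \ref{height} and \ref{vanish}, $\tau_1\partial_1v+\tau_2\partial_2v=0$ on $T$. So $\partial_1v=\partial_2v=0$, a contradiction.

\medskip
Suppose that $\eta>0$. By (b), $Q\gg n$. We now construct $\Phi_{j+1}$.

\medskip\noindent{\em Step 1: a new variable.}
Write $\Phi=Y_0\cdot f$, and regard $\Phi=0$ as a hypersurface in $(Y_0,z)$, with the other variables as constants. On the diagonal, $\Phi$ vanishes simply along $T$, and the substituted powers are constant for derivatives of order at most $n$. So this hypersurface is non-degenerate. Its contact forms of order less than $n$ have $\eta$-height $O(n^2d\eta)\ll Q$. By (A) and Lemma \ref{nondeg}, its $z$-order is at least $n$.

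Lemma \ref{osc} gives an invertible matrix $N$, independent of $Y_0$. We take its entries to be coprime polynomials in the other variables. Let $R$ be the largest power of $p$ such that $R\leq\min(r,Q)$ and the coefficients of $N$ can be taken in $K^R$. Then $R\gg1$. By Lemma \ref{osc} (i), Lemma \ref{height} (i) and (C),
\begin{equation}\label{loss}
\eta(N)=O(\eta+d\eta(u))\quad\text{for every vector $u$ generating $K$.}
\end{equation}
In particular, $\eta(N)=O(d\eta)\ll Q$.

We have $N^Tz=\kappa f$ for a polynomial $\kappa$. Differentiating in $z$ shows that $N$ has rank at most one modulo $\kappa$. It also shows that no irreducible factor of $\kappa$ divides both $\partial_1\kappa$ and $\partial_2\kappa$, since it would divide $N$. So $\kappa$ divides $\adj N$, and as $\adj N$ has coefficients in $K^R$, so does $\kappa^R$. In each variable, $R\deg\kappa\leq2(1+\deg\kappa)$. Hence $\kappa\in K$. The form $\Phi^+=Z_0\cdot NY_0$ is therefore multilinear, and it gives $\Phi$ for $Z_0=z$.

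\medskip\noindent{\em Step 2: $\Phi^+$ is admissible.}
By (B), and since the coefficients are $R$-th powers, the following holds on almost all $L_b$:
\begin{equation}\label{pencils}
\Phi^+=0\quad\text{whenever}\quad Y_i=b^{r^i},\quad Z_0\cdot b^\rho=0,\quad Z_i\cdot b^{q/r^i}=0\ \ (i\geq1).
\end{equation}
For $j=0$, admissibility is clear if $s=1$. If $s=2$, then $\Phi^+=\Phi_0^+$ by Lemma \ref{osc} (i).

Let $j\geq1$. The determinant of the slice of two old variables is cubic in $Z_0$, with coefficients in $K^R$. So it is zero if and only if it is zero for $Z_0=z$. The variable $Z_0$ is adjacent to $Y_0$. By \eqref{pencils}, the slice of $Z_0$ and $Z_i$ has a $2\times2$ zero block on $L_b$, on the diagonal. By Lemma \ref{vanish} and (A), its determinant is divisible by $\Phi$. It does not involve $Z_i$, so it is zero.

\medskip\noindent{\em Step 3: a Frobenius shift.}
Form $(\Phi^+)^\flat$ for the pair $Y_0,Z_0$, and let $\Phi^*$ be obtained by taking $R$-th roots of its coefficients. By Theorem \ref{grass}, $\Phi^*$ is admissible, and
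\begin{equation}\label{root}
\eta(\Phi^*)\leq2\eta(N)/R\ll Q/R .
\end{equation}
In \eqref{pencils} we have $Nb\parallel b^\rho$, and $N$ is invertible there for almost all $b$. So $(\Phi^+)^\flat$ vanishes there when the new point variable is $b^\rho$ and the new line variable passes through $b=b^q$.

Define the diagonal of $\Phi^*$ by putting $y^{\rho/R}$ and $z^{\sigma/R}$ for the new variables, $y^{r/R}$ for $Y_1$, and $z^{\sigma/(r^iR)}$ for $Z_i$. On this diagonal, $\Phi^*$ has height $o(1)$ and vanishes on almost all $L_b$. So it vanishes on $T$.

Let $\Psi_0$ be obtained from $\Phi^*$ by substituting for the line variables only. It is non-zero by Lemma \ref{height} (ii). If $s=2$, we get a bilinear relation between $y$ and $y^{\rho/r}$ on $C$, so Lemma \ref{frob} gives $\rho=r^2$. For both values of $s$, it follows that
\begin{equation}\label{twist}
\Psi_0\text{ is $\Phi_0$ with its coefficients raised to the power }r/R .
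\end{equation}

\medskip\noindent{\em Step 4: $R=r$.}
Suppose that $R<r$. Regard $\Phi^*$ as the vector of its coefficients with respect to the point variables. By \eqref{twist}, this vector is projectively a $p$-th power on the diagonal. Let $\zeta$ be the line variable with the smallest exponent, $Q/R$. It has a neighbour, and by Lemma \ref{height} (ii) their slice stays invertible when we substitute for the other line variables. So, after this substitution, the linear map $\zeta\mapsto\Phi^*$ has rank three.

If $R=Q$, then $\Phi^*$ has constant coefficients, by \eqref{root} and (C). Differentiating at $\zeta=z$ shows that this map has rank one, a contradiction.

So $R<Q$, and by the choice of $R$, the form $\Phi^*$ is not defined over $K^p$. Scale it so that one coefficient is $1$, and put $\omega_a=\Phi^*\wedge\partial_a\Phi^*$ for $a=1,2$. These vectors have $\eta$-height $O(d\eta)\ll Q$, and they vanish on the diagonal. The line variables other than $\zeta$ have exponents larger than $Q$. By Lemma \ref{height} (ii), $\omega_a$ vanishes for $\zeta=z^{Q/R}$, identically in the other variables.

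On almost all $L_b$, the coefficients of $\Phi^*$ and their derivatives {\em along $L_b$} have degree $\ll Q/R$. By (B), $\tau_1\omega_1+\tau_2\omega_2$ vanishes there for every $\zeta$ through $b^{\rho Q/R}$. Let $v$ be $\partial\Phi^*/\partial\zeta$ on the diagonal. By the rank three property and Lemma \ref{frob}, $v$ is non-zero and projectively non-constant on $C$. It has height $o(1)$, and by \eqref{pencils} it equals $b^{\rho Q/R}$ on almost all $L_b$. Lemma \ref{vanish} now gives
$$\tau_1\omega_1(\zeta)+\tau_2\omega_2(\zeta)=0\quad\text{on $T$, for all $\zeta=v\times a$ with $a$ constant.}$$
The vector $v$ involves only $p$-th powers of $y$, whereas $\tau_1/\tau_2$ has non-zero derivative along $C$. So $\omega_1(\zeta)=\omega_2(\zeta)=0$. As $v$ varies on $C$, these $\zeta$ are dense in the plane. Hence $\omega_1=\omega_2=0$. Since $\Phi^*$ is irreducible, $\partial_a\Phi^*$ is a scalar multiple of $\Phi^*$, and so is zero. Thus $\Phi^*$ is defined over $K^p$, a contradiction.

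\medskip\noindent{\em Step 5: the heights.}
We put $\Phi_{j+1}=\Phi^*$, numbering the variables according to their exponents. Property (a) follows from (A), and it shows that $\Phi_{j+1}$ generates $K$. Use \eqref{loss} with $u=\Phi_{j+1}$. Together with \eqref{root} and $d\ll r$, this gives $\eta(\Phi_{j+1})=O(\eta/r)$. By (a), $\eta\leq Q/r+\eta(\Phi_{j+1})$, so $\eta\leq2Q/r$. Hence
$$d\eta(\Phi_{j+1})=O(dQ/r^2)=O(Q/(r\mu)).$$
The constant does not depend on the one in (b) for $\Phi_j$. This proves (b).

\medskip
The construction stops at a form $F=\Phi_j$ with $\eta=0$, that is, with constant coefficients. On the diagonal it vanishes simply along $T$. Since $G_z\neq0$, we must have $Q=1$. So $\sigma$ and $\rho$ are powers of $r$, and we renumber the variables as in the statement. The indices $0$ and $s$ are adjacent because $T$ is non-degenerate. Finally, the argument of Step 3, with $F$ in place of $\Phi^+$ and $R=r$, shows that the shifted form vanishes on $T$ on the same diagonal. By (A), it equals $F$.
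\end{proof}

\section{The proof of the main theorems}

{\bf Proof of Main Theorem 2.}
By Lemma \ref{form}, we may assume that $G_0$ is irreducible and $k>0$. Take $F$ as in Theorem \ref{multi}. If $s\geq3$, then $r\geq\mu/2$ and $\sigma=r$, since this can only arise from the exchange of $y$ and $z$ in its proof. Then $t\geq m\rho/(2\sigma)\geq r^2/2$, contradicting (H). So $s\leq2$.

By Theorem \ref{grass}, $F=F_W$ with $\dim W=h+s$. Define $\phi$ by $(\phi w)_{l+1}=w_l^r$, with indices modulo $h$. By the last statement of Theorem \ref{multi} and the uniqueness of $W$, the spaces $\phi W$ and $W$ differ by a scaling of the components. By Lang's theorem for the torus of scalings, we may assume that $\phi W=W$. Then $W$ is spanned by fixed vectors. These are the vectors $(u,u^r,\ldots,u^{r^{h-1}})$, where $u$ runs over an $\F_r$-subspace $U$ of $\F_q^3$ of dimension $h+s$.

Put $y=x\times x^q$ and $z=x^\rho$. The system defining $F_W$ becomes $x^{r^l}\cdot w_l=0$, for $0\leq l<h+s$. So $\widehat F$ becomes the Moore determinant of a basis $(u_a)$ of $U$:
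$$\widehat F(x\times x^q,x^\rho)=\det\big((u_a\cdot x)^{r^l}\big)=\prod_{\langle u\rangle\in\PG(U)}(u\cdot x),$$
up to scalars. This is the R\'edei polynomial of the weighted set in which a point meeting $U$ in dimension $j$ has weight $\theta_j=(r^j-1)/(r-1)$. A factor of $\widehat F$ involving only $z$ contributes multiples of $\rho$ to these weights. Note also that the weights of $B$ are at most $t$, by minimality.

If $s=1$, then $t=1$ and $\widehat F/G$ involves only $z$. So the weights of $B$ are congruent to $\theta_j$ modulo $r$, and $B=\B(U)$.

Let $s=2$. We may assume that $C$ is not a line, since otherwise we can take $s=1$. By Lemma \ref{frob}, $t$ is $r+1$ or $r$. If $t=r+1$, the weights are congruent to $\theta_j$ modulo $r^2$, so $B=B_U$.

If $t=r$, then $\widehat F/G$ is a form in $z$ times $y\cdot f(z)$, where $f$ has coprime entries. The form $y\cdot f(x^\rho)$ is irreducible modulo $x\cdot y$, because $f(x^\rho)\parallel x$ cannot hold along a line. So it belongs to a minimal blocking set $B'$, with $k'\leq2q/r=O(k)$. By the case $t=1$, the set $B'$ is linear. The weights of $B+B'$ are at most $r+1$ and are congruent to $\theta_j$ modulo $r^2$. Hence $B+B'=B_U$. \qed

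\medskip\noindent
{\bf Proof of Main Theorem 1.}
The summands in Main Theorem 2 are now disjoint sets. A summand $B_U$ without higher weights is scattered. It remains to show that a summand $B$ of kind (iii) has a point of weight larger than $1$.

Suppose not. The weights of $B+B'=B_U$ are at most $2<r+1$, so $B$ and $B'$ are disjoint. In particular, $B'$ is not a line. By \eqref{count}, $\sum e_\ell e'_\ell<kk'$. By Lemmas \ref{numbers} and \ref{vanish} for $B'$, there are at least $k'q/(2\rho')$ lines $\ell$ with $e'_\ell=\rho'$ for which $f(\ell^\rho)$ is a non-zero multiple of $\ell$. Since $k<q/2$, one of them has $e_\ell=0$.

For general $z$, the curve $\widehat F=0$ contains the line $f\cdot y=0$. So
$$\widehat F=(f\cdot y)\,a_1(y)^r+a_2(y)\,(f\cdot y)^r$$
for linear forms $a_1,a_2$. Hence the restriction of $G(\cdot,z)$ to the line $f(z)$ is the $r$-th power of a linear form. This remains true for $z=\ell^\rho$. As $e_\ell=0$, this restriction is the tangent cone of $\R_B$ at $\ell$, whose roots are the points of $B\cap\ell$ with their weights. So $B$ has a point of weight $r$, a contradiction. \qed

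\medskip\noindent
{\bf Proof of Corollary \ref{cor}.}
A summand of kind (ii) or (iii) found above has $\rho=r^2$ and $r\leq t_i\leq t$. By Lemma \ref{numbers}, it has $k_i\geq q/(2r)\geq q/(2t)$, which is too large. \qed

\end{document}
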